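\documentclass[letterpaper,11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=1in, bottom=1in, left=1in, right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}
\title{Monotonicity of the fractional Yamabe constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y_{2\gamma}$ be the fractional Yamabe constants of the conformal infinity $M^n$ of a Poincar\'e-Einstein manifold, and assume that $M$ has nonnegative Yamabe type. We prove that $\big(Y_{2\gamma}(M)/Y_{2\gamma}(\Sp^n)\big)_+^{1/\gamma}$ is nonincreasing in $\gamma$ up to an explicit order $\gamma_n$, with rigidity in the case of equality. For $n=3$ this gives monotonicity on the whole range $0<\gamma<3/2$. We also show that monotonicity on the whole range is false for every $n\geq5$. The largest interval starting at $0$ on which it holds in all dimensions is exactly $(0,\gamma_\infty]$, where $\gamma_\infty=1.4302\ldots$ is the first positive root of $\tan\pi\gamma=\pi\gamma$.
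\end{abstract}

\maketitle

\section{Introduction}

Let $X^{n+1}$, $n\geq3$, be the interior of a compact connected manifold $\overline X$ with boundary $M$. A metric $g_+$ on $X$ is \emph{Poincar\'e-Einstein} if $Ric_{g_+}=-ng_+$ and $\rho^2g_+$ is a smooth metric on $\overline X$ for a boundary defining function $\rho$. The class $[\hat g]$ of the metrics $\rho^2g_+|_{TM}$ is its conformal infinity. Each representative $\hat g$ determines a geodesic defining function $r$, for which $g_+=r^{-2}(dr^2+g_r)$ near $M$ and $g_0=\hat g$.

For $0<\gamma<\frac n2$ we write
\[
a=\frac n2-\gamma,\qquad s=\frac n2+\gamma,\qquad \LL_\gamma=\Delta_++as .
\]
Assume that the bottom of the spectrum satisfies $\lambda_1(-\Delta_+)>as$. By Lee \cite{Le}, this holds for all $\gamma$ when $[\hat g]$ has nonnegative Yamabe type. For $\gamma\notin\mathbb N$ and $f\in C^\infty(M)$, the equation $\LL_\gamma u=0$ has exactly one solution $u=r^aF+r^sG$ with $F,G\in C^\infty(\overline X)$ and $F|_M=f$, where $F$ is taken even in $r$ below order $n$; see \cite{MM,GZ}. The fractional GJMS operator and the fractional $Q$-curvature are
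\[
P_{2\gamma}f=d_\gamma G|_M,\qquad d_\gamma=2^{2\gamma}\frac{\Gamma(\gamma)}{\Gamma(-\gamma)},\qquad Q_{2\gamma}=\frac1aP_{2\gamma}1 .
\]
By \cite{JS,GZ}, the $P_{2\gamma}$ form an analytic family of self-adjoint, conformally covariant, classical pseudodifferential operators with principal symbol $|\xi|^{2\gamma}$. The family extends across the integers. In particular $P_2$ is the conformal Laplacian, $Q_2=\hat J:=R_{\hat g}/(2(n-1))$, and $P_4$ is the Paneitz operator. The fractional Yamabe constant is
\[
Y_{2\gamma}(M,[\hat g])=\inf_{0<f\in C^\infty(M)}\frac{\int_MfP_{2\gamma}f\,dv_{\hat g}}{\|f\|^2_{L^{2n/(n-2\gamma)}}}.
\]

For the hyperbolic space $\Hy^{n+1}$ and the round metric on $\Sp^n$, the operator $P^{\Sp}_{2\gamma}$ acts on spherical harmonics of degree $\ell$ by $\Gamma(\ell+s)/\Gamma(\ell+a)$. Hence $Q^{\Sp}_{2\gamma}=\Gamma(s)/\Gamma(a+1)$, and the sharp Sobolev inequality \cite{Be} gives $Y_{2\gamma}(\Sp^n,[g_{\Sp}])=aQ^{\Sp}_{2\gamma}|\Sp^n|^{2\gamma/n}$. We normalize by this model:
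\[
q_\gamma=\frac{Q_{2\gamma}}{Q^{\Sp}_{2\gamma}},\qquad j=q_1=\frac{2\hat J}{n},\qquad
\Y_\gamma=\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\Sp^n,[g_{\Sp}])}.
\]
Taking the infimum over all representatives, we then have
\begin{equation}\label{Ydef}
\Y_\gamma=\inf_{\hat g}\ \frac{\int_Mq_\gamma\,dv_{\hat g}}{\Vol(M,\hat g)}\left(\frac{\Vol(M,\hat g)}{|\Sp^n|}\right)^{2\gamma/n}.
\end{equation}

The question studied here is whether $\Y_\gamma^{1/\gamma}$ decreases with $\gamma$. The first result of this type is the inequality $\Y_1\leq\Y_{1/2}^2$ of Chen-Lai-Wang \cite{CLW}; see also \cite{WZ1,WW}. Zhou recently proved the following, and presented it as evidence for monotonicity.

\begin{theorem}[\cite{Zh}]\label{thm0}
Let $(X^{n+1},g_+)$, $n\geq3$, be a Poincar\'e-Einstein manifold.
\begin{itemize}
\item[(i)] If $\lambda_1(-\Delta_+)>\frac{n^2-1}4$, and $Y_1(M,[\hat g])$ is nonnegative and attained, then $\Y_\gamma\leq\Y_{1/2}^{2\gamma}$ for $\frac12<\gamma<1$.
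\item[(ii)] If $[\hat g]$ has nonnegative Yamabe type, then $\Y_\gamma\leq\Y_1^\gamma$ for $1<\gamma<\min\{2,\frac n2\}$.
\end{itemize}
In both cases equality characterizes $\Hy^{n+1}$.
\end{theorem}

In these results the smaller of the two parameters is $\frac12$ or $1$. Our first theorem compares any two parameters in $(0,1]$. It needs neither a minimizer nor a sign condition. We write $x_+=\max\{x,0\}$.

\begin{theorem}\label{thm1}
Let $(X^{n+1},g_+)$, $n\geq3$, be a Poincar\'e-Einstein manifold. Let $0<\delta<\gamma\leq1$ and assume $\lambda_1(-\Delta_+)>\frac{n^2}4-\delta^2$. Then
\begin{equation}\label{main}
\frac{Y_{2\gamma}(M,[\hat g])}{Y_{2\gamma}(\Sp^n,[g_{\Sp}])}\leq\left(\frac{Y_{2\delta}(M,[\hat g])}{Y_{2\delta}(\Sp^n,[g_{\Sp}])}\right)_+^{\gamma/\delta},
\end{equation}
with equality if and only if $(X,g_+)$ is isometric to $\Hy^{n+1}$.
\end{theorem}

Monotonicity continues past $\gamma=1$. For $1<\gamma<2$ put
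\[
\kappa_n(\gamma)=\frac{d}{d\gamma}\log\Big|\sin(\pi\gamma)\,\Gamma\big(\tfrac n2+1+\gamma\big)\Gamma\big(\tfrac n2+1-\gamma\big)\Big|,
\]
and let $\gamma_n$ be the unique solution of $\gamma\kappa_n(\gamma)=1$ in $(1,2)$. By Lemma \ref{lemkappa},
\[
\gamma_3>\gamma_4=\sqrt{5/2}>\gamma_5>\cdots,\qquad \gamma_n\to\gamma_\infty=1.4302\ldots,
\]
where $\gamma_\infty$ is the first positive root of $\tan\pi\gamma=\pi\gamma$.

\begin{theorem}\label{thm2}
Let $(X^{n+1},g_+)$, $n\geq3$, be a Poincar\'e-Einstein manifold whose conformal infinity has nonnegative Yamabe type. Let $0<\delta<\gamma<\min\{2,\frac n2\}$, and assume that $\gamma\leq\gamma_n$ or $\delta\leq1$. Then \eqref{main} holds, with equality if and only if $(X,g_+)$ is isometric to $\Hy^{n+1}$.

In particular, for $n=3$ the conclusion holds for all $0<\delta<\gamma<\frac n2$.
\end{theorem}

In higher dimensions a restriction on the parameters is necessary, and $\gamma_n$ is asymptotically optimal.

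\begin{theorem}\label{thm3}
There are Poincar\'e-Einstein manifolds $(X^{n+1},g_+)$, with conformal infinity of positive Yamabe type, as follows.
\begin{itemize}
\item[(i)] Given $\gamma_\infty\leq\delta<\gamma\leq2$, for every sufficiently large odd $n$ there is one with $\Y_\delta>0$ and $\Y_\gamma>\Y_\delta^{\gamma/\delta}$.
\item[(ii)] Given $n\geq5$ and $1<\delta<2$, there is one with $\Y_\delta<0<\Y_2$.
\end{itemize}
\end{theorem}

Thus $(0,\gamma_\infty]$ is the largest interval starting at $0$ on which $(\Y_\gamma)_+^{1/\gamma}$ is nonincreasing in all dimensions. We do not decide whether $\gamma_n$ is optimal for a fixed $n\geq4$, nor whether \eqref{main} can fail when $n=4$.

The idea of transplanting radial solutions from $\Hy^{n+1}$ to $X$ as barriers comes from \cite{WZ2,Zh}. To start from an arbitrary order we combine it with a gradient comparison against a one-dimensional model, in the spirit of Kr\"oger \cite{Kr} and Bakry-Qian \cite{BQ}; see \cite{Su} for a recent use of such comparisons for compactifications. This proves Theorem \ref{thm1}. The main new step for Theorem \ref{thm2} is an inequality for the derivative of the $Q$-curvature with respect to its order:
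\[
\int_M\partial_\gamma q_\gamma\leq\int_Mq_\gamma\log j-\kappa_n(\gamma)\int_M(j^\gamma-q_\gamma),
\]
valid for $1<\gamma<\min\{2,\frac n2\}$ and every representative of positive scalar curvature. As in \cite{GH,CLW}, it comes from a divergence identity for a trace-free tensor, but the weights are obtained by differentiating the hyperbolic solution in $\gamma$. To find minimizers of positive scalar curvature we adapt the Green's function method of Hang-Yang \cite{HY} and M. Li \cite{Li} for the Paneitz operator. A fractional version of the argument of \cite{HY} was suggested in \cite{CC}.

Section \ref{sec2} treats the model solutions, and Section \ref{sec3} the estimates on $X$ that are common to all orders. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}.

\section{Hyperbolic Space $\Hy^{n+1}$}\label{sec2}

\subsection{The model solutions}
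Write $g_{\Hy}=dt^2+\sinh^2t\,g_{\Sp}$. The geodesic defining function is $x=2e^{-t}$. Set
\[
z=\cosh t,\qquad \zeta=\frac{z-1}{z+1},\qquad m=\frac{n-1}2 .
\]
If $f$ is a spherical harmonic of degree $\ell$, the solution of $\LL_\gamma u=0$ with boundary value $f$ is $\phi_\ell f$, where $\phi_\ell$ is the multiple of $\sinh^\ell t\;{}_2F_1(\ell+a,\ell+s;\ell+m+1;\frac{1-z}2)$ asymptotic to $z^{-a}$. Pfaff's transformation and Euler's integral give
\begin{equation}\label{phil}
\begin{aligned}
\phi_\ell&=\zeta^{\ell/2}(1+z)^{-m}\omega_\ell(z),\\
\omega_\ell(z)&=\frac{\Gamma(\ell+s)}{\Gamma(\ell+a)\Gamma(2\gamma)}\int_0^1T^{\ell+a-1}(1-T)^{\gamma-\frac12}\big((1-T)z+1+T\big)^{\gamma-\frac12}dT .
\end{aligned}
\end{equation}
By the duplication formula,
\begin{equation}\label{omega1}
\omega_\ell(1)=\frac{\sqrt{2\pi}\;\Gamma(\ell+s)}{2^\gamma\,\Gamma(\gamma)\Gamma(\ell+m+1)}.
\end{equation}

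Until the end of Section \ref{sec5}, a prime on a function of $t$ denotes $\partial_t$, and a dot denotes $\partial_\gamma$ at fixed $t$. We add the order as a subscript when two orders occur together. Let
\[
\Phi(t)=\phi_0(\cosh t)=e^{-aW(t)},\qquad V=W'.
\]
Then $\Phi$ and $W$ are smooth even functions, $V(\infty)=1$, and
\begin{equation}\label{riccati}
V'+nV\coth t=aV^2+s,\qquad V'(0)=\frac s{n+1}.
\end{equation}
We shall use the functions
\[
\Theta=\frac sV,\qquad K=\frac{V'}V,\qquad A=\frac{V'\sinh^2t}{V^2},\qquad B=\partial_\gamma\log\frac{V'(t)\Phi(t)^2}{V'(0)\Phi(0)^2}.
\]

\begin{lemma}\label{lemmodel}
For $0<\gamma<\frac n2$ and $t>0$ we have
\[
V'>0,\qquad \dot\Theta>0,\qquad (AV)'>0,\qquad AV'B'=-n\dot K>0 .
\]
In particular $V:[0,\infty)\to[0,1)$ is a diffeomorphism. The functions $A$ and $B$ are smooth and even, $A>0$, and $B>0$ for $t>0$.
\end{lemma}

\begin{proof}
Since $(\Phi'\sinh^nt)'=-as\,\Phi\sinh^nt<0$, we have $V>0$. Differentiating \eqref{riccati} gives
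\begin{equation}\label{Vpp}
(V'\Phi^2\sinh^nt)'=nV\Phi^2\sinh^{n-2}t,
\end{equation}
so $V'>0$. Next, $\Theta'=n\Theta\coth t-\Theta^2-as$, and therefore
\[
\dot\Theta'+(2\Theta-n\coth t)\dot\Theta=2\gamma .
\]
Near $0$ we have $\Theta=(n+1)/t+O(t)$ and $\dot\Theta=O(t)$, and the integrating factor behaves like $t^{n+2}$. Hence $\dot\Theta>0$.

Put $D=s/V-aV$, which is positive since $V<1$. From $K+n\coth t=s/V+aV$ we get
\begin{equation}\label{KD}
K'=-KD+\frac n{\sinh^2t},\qquad D^2=(K+n\coth t)^2-4as .
\end{equation}
It follows that
\[
\dot K'+\Big(D+\frac{K(K+n\coth t)}D\Big)\dot K=-\frac{4\gamma K}D .
\]
The coefficient in parentheses is positive, and $\dot K=O(t)$ because $K=1/t+O(t)$. Thus $\dot K<0$. By \eqref{Vpp}, $B'=\partial_\gamma\big(n/(K\sinh^2t)\big)$. As $AV'=K^2\sinh^2t$, this gives $AV'B'=-n\dot K$.

Finally, $T=AV=K\sinh^2t$ satisfies $T'=n-T(D-2\coth t)$ and $T'(0)=1$. Suppose that $T'$ has a first zero. There $K'=-2K\coth t<0$, so \eqref{KD} yields
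\[
D'=\frac{K+n\coth t}D\Big(K'-\frac n{\sinh^2t}\Big)<-\frac n{\sinh^2t}.
\]
Then $T''=-T(D'+2\sinh^{-2}t)>0$, which is impossible at a first zero of $T'$.
\end{proof}

\subsection{The threshold $\gamma_n$}
For $\gamma\in(0,\min\{2,\frac n2\})\setminus\{1\}$ set
\[
\alpha=\frac n{8(\gamma-1)},\qquad c=\frac{2\gamma Q^{\Sp}_{2\gamma}}{d_\gamma}=-\frac{2^{1-2\gamma}\,\Gamma(1-\gamma)\Gamma(s)}{\Gamma(\gamma)\Gamma(a+1)} .
\]
Both numbers have the sign of $\gamma-1$. By \eqref{omega1} and \eqref{riccati}, the quotient $V'(0)\Phi(0)^2/c$ equals $\sin(\pi\gamma)\Gamma(s+1)\Gamma(a+1)$ times a constant depending only on $n$. For $\gamma>1$ this means
\begin{equation}\label{kappa}
\partial_\gamma\log\big(V'(0)\Phi(0)^2\big)=\kappa_n(\gamma)+\frac{\dot c}c .
\end{equation}

\begin{lemma}\label{lemkappa}
The equation $\kappa_n(\gamma)=1/\gamma$ has a unique solution $\gamma_n\in(1,2)$, and $\kappa_n(\gamma)>1/\gamma$ on $(1,\gamma_n)$. The sequence $\gamma_n$ decreases strictly to $\gamma_\infty$, and $\gamma_4=\sqrt{5/2}$. In particular $\gamma_3>\frac32$.
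\end{lemma}

\begin{proof}
The partial fraction expansions of $\cot$ and $\Gamma'/\Gamma$ give
\[
\frac1{2\gamma}\Big(\kappa_n(\gamma)-\frac1\gamma\Big)=\frac1{\gamma^2-1}-\sum_{k\geq1}\Big(\frac1{(k+1)^2-\gamma^2}-\frac1{(k+\frac n2)^2-\gamma^2}\Big).
\]
Each summand increases strictly with $\gamma$ and with $n$. So the right side decreases from $+\infty$ to $-\infty$ on $(1,2)$. As $n\to\infty$ it decreases to $(\pi\cot\pi\gamma-1/\gamma)/(2\gamma)$. For $n=4$ it equals $(\gamma^2-1)^{-1}-(4-\gamma^2)^{-1}$.
\end{proof}

\section{Poincar\'e-Einstein Manifolds}\label{sec3}

Fix a representative $\hat g$, and let $N=-r\partial_r$ be the outward unit normal of the level sets of $r$. Derivatives and norms on $X$ refer to $g_+$, and integrals over $M$ to $\hat g$. Let $\gamma\in(0,\min\{2,\frac n2\})\setminus\{1\}$ satisfy $\lambda_1(-\Delta_+)>as$, and let $u=u_\gamma$ be the solution of $\LL_\gamma u=0$ with boundary value $1$. The spectral condition implies $u>0$. By \cite{GZ} (see also \cite{CC}), with $q=q_\gamma$,
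\begin{equation}\label{expu}
u=r^a\big(1-a\alpha jr^2+O(r^4)\big)+r^s\Big(\frac{ac}{2\gamma}q+O(r^2)\Big).
\end{equation}
The two factors in parentheses are smooth on $\overline X$ and analytic in $\gamma$. Hence \eqref{expu} may be differentiated in all variables, including $\gamma$. For $\Phi$ it holds with $r=x$ and $j=q=1$. Define $w=w_\gamma$ by $u=e^{-aw}$. Then
\begin{equation}\label{eqw}
\Delta_+w=a|\nabla w|^2+s,\qquad |\nabla w|=1-2\alpha jr^2+cqr^{2\gamma}+o(r^{2\gamma}).
\end{equation}
The function $w$ attains its minimum in $X$. The set $\{\nabla w\neq0\}$ is dense, because $\Delta_+w>0$.

\begin{lemma}\label{lembar}
Let $U\in C^2(X)$ satisfy $U/u=1+hr^{2\gamma}+o(r^{2\gamma})$ with $h\in C(M)$, and suppose that $N$ may be applied to this expansion. If $\pm\LL_\gamma U\leq0$, then $\pm h\geq0$, and $h\equiv0$ only if $\LL_\gamma U\equiv0$.
\end{lemma}

\begin{proof}
We have $\Div(u^2\nabla(U/u))=u\LL_\gamma U$. The maximum principle gives $\pm(U/u-1)\geq0$, and the divergence theorem gives $\int_Xu\LL_\gamma U=-2\gamma\int_Mh$.
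\end{proof}

For $\gamma>1$ the next estimate is due to Case-Chang \cite[Section 6]{CC}. The proof below covers both ranges.

\begin{lemma}\label{lemgrad}
If $\gamma<1$ and $q\geq0$, or if $\gamma>1$ and $j>0$, then $|\nabla w|<1$ on $X$.
\end{lemma}

\begin{proof}
Put $G=|\nabla u|$ and $v=G/u=a|\nabla w|$. By \eqref{eqw}, $v\leq a+o(r^{2\gamma})$ near $M$. Where $G>0$, let $e=\nabla u/G$. The Bochner formula, and the Cauchy-Schwarz inequality for $\nabla^2u$ on $e^\perp$, give
\[
G\Delta_+G+(as+n)G^2=|\nabla^2u|^2-|\nabla G|^2\geq\frac1n(asu+\partial_eG)^2\geq2G(asu+\partial_eG)-nG^2 .
\]
Since $a+s=n$, this is equivalent to
\begin{equation}\label{eqv}
\Delta_+v+2(v-1)\partial_ev\geq-2\chi,\qquad \chi:=(v-a)(s-v).
\end{equation}
The strong maximum principle shows that $v<s$. On $\Omega=\{v>a\}$ consider
\[
\Psi=\frac{a\log(v-a)-s\log(s-v)}{2\gamma}-\log u,\qquad \nabla\Psi=\frac v\chi(\nabla v-\chi e).
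\]
Modulo terms linear in $\nabla\Psi$ with locally bounded coefficients, we may replace $\nabla v$ by $\chi e$. Then \eqref{eqv} gives, modulo such terms,
\[
\Delta_+\Psi\geq-2v^2+\big(\chi-v(n-2v)\big)+as+v^2=0 .
\]
Now $\Psi\to-\infty$ at $\partial\Omega\cap X$. The same is true at $M$, since $(v-a)^au^{-2\gamma}=o(1)$ there. By the strong maximum principle $\Omega$ is empty, so $v\leq a$. If $v=a$ somewhere, then \eqref{eqv} forces $v\equiv a$. This is impossible because $w$ has a critical point.
\end{proof}

We also need some sign relations. Those that start from the scalar curvature are known; see \cite{GuQ,CC,Zh}.

\begin{lemma}\label{lemsign}
\begin{itemize}
\item[(i)] Let $0<\delta<\gamma\leq1$ and $\lambda_1(-\Delta_+)>\frac{n^2}4-\delta^2$. If $q_\gamma\geq0$, then $q_\delta\geq0$ and $q_\delta\not\equiv0$.
\item[(ii)] Let $1<\gamma<\min\{2,\frac n2\}$ and $j\geq0$. Then $q_\gamma\leq0$ on $\{j=0\}$. If $j\equiv0$, then $q_\gamma\not\equiv0$.
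\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\Delta_+\tilde w=\tilde a|\nabla\tilde w|^2+n-\tilde a$, that $|\nabla\tilde w|\leq1$, and that $\tilde w$ has a critical point. For $b>\max\{\tilde a,0\}$,
\begin{equation}\label{super}
\big(\Delta_++b(n-b)\big)e^{-b\tilde w}=-b(b-\tilde a)(1-|\nabla\tilde w|^2)e^{-b\tilde w}
\end{equation}
is nonpositive and not identically zero. If $\gamma<1$ and $q_\gamma\geq0$, Lemma \ref{lemgrad} allows the choice $\tilde w=w_\gamma=-\log r+O(r^{2\gamma})$. If $j\geq0$, we may take $\tilde a=-1$ and let $e^{\tilde w}$ be Lee's eigenfunction \cite{Le}. It satisfies $|\nabla\tilde w|\leq1$ and $\tilde w=-\log r+\frac14jr^2+O(r^4)$.

For (i), take $b=a_\delta$ in \eqref{super} and apply Lemma \ref{lembar} at the order $\delta$. Here $h=-a_\delta c_\delta q_\delta/(2\delta)$ and $c_\delta<0$. For (ii), take $b=a_\gamma$ and Lee's function. The maximum principle gives $e^{-b\tilde w}\geq u_\gamma$, so \eqref{expu} yields $q_\gamma\leq0$ at each zero of $j$. If $j\equiv0$, Lemma \ref{lembar} applies and gives $q_\gamma\not\equiv0$.
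\end{proof}

Assume now that $|\nabla w|<1$. We define functions $t\geq0$ and $\sigma$ on $X$ by
\[
V(t)=|\nabla w|,\qquad \sigma=w-W(t),
\]
and from now on the functions of Section \ref{sec2} are evaluated at this $t$. Let
\[
E=\nabla^2w-V\coth t\;g_+-\frac{V'-V\coth t}{V^2}\,dw\otimes dw .
\]
A smooth even function of $t$ is a smooth function of $|\nabla w|^2$. Therefore $\sigma$, $E$, $V'$, $A$, $B$, $A'/V$ and $\dot V/V$ are smooth on all of $X$. By \eqref{riccati} and \eqref{eqw}, $E$ is trace-free. On $\{\nabla w\neq0\}$ put $\nu=\nabla w/V$ and $\xi=\nu-\nabla t$. Since $\nabla^2w(\nu,\cdot)=V'\,dt$, we have
\begin{equation}\label{xi}
\nabla\sigma=V\xi,\qquad E\nu=-V'\xi .
\end{equation}
For any function $f(t)$, equation \eqref{eqw} gives
\begin{equation}\label{divf}
u^{-2}\Div(u^2f\nabla w)=f'V\big(1-\langle\xi,\nu\rangle\big)+f\,(s-aV^2).
\end{equation}

\begin{proposition}\label{propboch}
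If $|\nabla w|<1$, then
\begin{equation}\label{boch}
u^{-2}\Div(u^2V'\nabla\sigma)+\frac{V'A'}{VA}\langle\nabla w,\nabla\sigma\rangle=-|E|^2 .
\end{equation}
If $E\equiv0$, then $(X,g_+)$ is isometric to $\Hy^{n+1}$.
\end{proposition}

\begin{proof}
By continuity it suffices to work on $\{\nabla w\neq0\}$. The Bochner formula, \eqref{eqw} and \eqref{xi} give
\[
u^{-2}\Div\big(\tfrac12u^2\nabla|\nabla w|^2\big)=|\nabla^2w|^2-nV^2=V'^2+\frac{nV^2}{\sinh^2t}-2V'(V'-V\coth t)\langle\xi,\nu\rangle+|E|^2 .
\]
By \eqref{divf}, together with \eqref{riccati} and its derivative,
\[
u^{-2}\Div(u^2V'\nabla w)=V'^2+\frac{nV^2}{\sinh^2t}-VV''\langle\xi,\nu\rangle .
\]
Subtract the first identity from the second. Since $V'\nabla\sigma=V'\nabla w-\frac12\nabla|\nabla w|^2$ and $A'/A=V''/V'-2V'/V+2\coth t$, the result is \eqref{boch}.

If $E\equiv0$, then $\nabla t=\nu$ and $\sigma$ is constant by \eqref{xi}. So $\nabla^2t=\coth t\,(g_+-dt^2)$ where $t>0$. The smooth function $\cosh t$ therefore satisfies $\nabla^2\cosh t=(\cosh t)g_+$ on $X$, and it attains its minimum value $1$. A complete manifold carrying such a function is hyperbolic space \cite{Ta}.
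\end{proof}

\section{$Y_{2\delta}(M,[\hat g])$ vs. $Y_{2\gamma}(M,[\hat g])$ for $\gamma\leq1$}\label{sec4}

In this section $0<\delta<1$ and $\lambda_1(-\Delta_+)>\frac{n^2}4-\delta^2$. Symbols without a subscript refer to the order $\delta$. We use three results of Gonz\'alez-Qing \cite{GoQ}.
\begin{itemize}
\item[(a)] The first eigenvalue of $P_{2\delta}$ has a smooth positive eigenfunction. Consequently, if $\Y_\delta\geq0$, then some representative has $q_\delta\geq0$. If some representative has $q_\delta\geq0$ and $q_\delta\not\equiv0$, then $\Y_\delta>0$.
\item[(b)] If $0<\Y_\delta<1$, then the infimum in \eqref{Ydef} is attained by a smooth representative with constant $q_\delta$.
\item[(c)] If $F$ has finite weighted energy $\int_Xu^2|\nabla F|^2$ and trace $f$ on $M$, then
\[
\int_MfP_{2\delta}f\leq-\frac{d_\delta}{2\delta}\int_Xu^2|\nabla F|^2+a\int_MQ_{2\delta}f^2 .
\]
\end{itemize}

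For nonnegative Yamabe type, the next lemma follows from the volume bound of Wang-Zhou \cite{WZ2}. We repeat their argument to show that the spectral condition suffices.

\begin{lemma}\label{lemless}
If $(X,g_+)$ is not isometric to $\Hy^{n+1}$, then $\Y_\delta<1$.
\end{lemma}

\begin{proof}
Let $\varrho$ be the distance from a point of $X$. Near $M$, the function $\varrho+\log r$ is bounded and $N\varrho=1+O(r^2)$ almost everywhere; see \cite{DJ,LQS} or \cite[Lemma 3.3]{WZ2}. As $|\nabla\varrho|=1$, the function $\varphi=2e^{-\varrho}/r$ is positive and Lipschitz up to $M$ for the metric $r^2g_+$. The volume of $\{\varrho<T\}$ is asymptotic to $\frac1n(e^T/2)^n\int_M\varphi^n$. The Bishop-Gromov theorem and its equality case therefore give $\int_M\varphi^n<|\Sp^n|$.

Let $F=\Phi(\varrho)/u$, whose boundary value is $f=\varphi^a$. Since $\Phi'\leq0$, Laplacian comparison shows that $\Div(u^2\nabla F)=u\LL_\delta\Phi(\varrho)\geq0$ weakly. Moreover,
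\[
NF=aF\big(Nw-V(\varrho)N\varrho\big)=acf\,(q-\varphi^{2\delta})r^{2\delta}+o(r^{2\delta}).
\]
Integration by parts yields $\int_Xu^2|\nabla F|^2\leq ac\int_Mf^2(q-\varphi^{2\delta})$. By (c) we get $\int_MfP_{2\delta}f\leq aQ^{\Sp}_{2\delta}\int_M\varphi^n$. Approximating $f$ by smooth positive functions, we conclude that $\Y_\delta\leq\big(|\Sp^n|^{-1}\int_M\varphi^n\big)^{2\delta/n}<1$.
\end{proof}

\begin{proposition}\label{proppt}
If $q_\delta\equiv1$, then $q_\gamma\leq1$ on $M$ for all $\gamma\in(\delta,1]$. If also $q_\gamma\equiv1$ for some $\gamma\in(\delta,1)$, then $(X,g_+)$ is isometric to $\Hy^{n+1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemgrad}, the functions $t$ and $\sigma$ are defined. Comparing the expansions of $V(t)$ and $|\nabla w|$ gives $2e^{-t}/r\to1$, so $\sigma\to0$ at $M$. The maximum principle for \eqref{boch} shows that $\sigma\geq0$. Hence $w=W(\tau)$ for a function $\tau\geq t$, and
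\[
|\nabla\tau|=\frac{V(t)}{V(\tau)}\leq1\quad\text{on the dense set }\{\tau>0\}.
\]
Subtracting the expansions \eqref{expu} of $u$ and of $\Phi(\log\frac2r)$, we find
\begin{equation}\label{exptau}
\tau=\log\frac2r+\alpha(j-1)r^2+O(r^{2+2\delta}).
\end{equation}
Since $N\tau\leq1$ and $\alpha<0$, it follows that $j\leq1$. This is the case $\gamma=1$.

Let $\delta<\gamma<1$ and $U=\Phi_\gamma(\tau)$. This function is smooth, because $\Phi_\gamma$ and $W$ are even and $W''(0)>0$. The equation for $\Phi_\gamma$ gives
\[
\LL_\gamma U=\Phi_\gamma'(\tau)\Big(\Delta_+\tau-n\coth\tau-\big(\Theta_\gamma(\tau)-n\coth\tau\big)(1-|\nabla\tau|^2)\Big).
\]
The large parenthesis vanishes when $\gamma$ is replaced by $\delta$, since $\Phi_\delta(\tau)=u$. By Lemma \ref{lemmodel},
\[
\LL_\gamma U=-\Phi_\gamma'(\tau)\big(\Theta_\gamma(\tau)-\Theta_\delta(\tau)\big)(1-|\nabla\tau|^2)\geq0 .
\]
By \eqref{exptau}, Lemma \ref{lembar} applies with $h=a_\gamma c_\gamma(1-q_\gamma)/(2\gamma)$. As $c_\gamma<0$, we obtain $q_\gamma\leq1$. If $q_\gamma\equiv1$, then $\LL_\gamma U\equiv0$. Hence $\tau=t$ and $\sigma\equiv0$, and Proposition \ref{propboch} shows that $X$ is hyperbolic space.
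\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $\Hy^{n+1}$ both sides of \eqref{main} equal $1$. Suppose that $X$ is not $\Hy^{n+1}$. We must prove strict inequality, so we may assume $\Y_\gamma\geq0$. Then some representative has $q_\gamma\geq0$, by (a) or by its classical analogue for $\gamma=1$. Lemma \ref{lemsign}(i) and (a) give $\Y_\delta>0$.

By Lemma \ref{lemless} and (b), there is a minimizer $\hat g$ for $\Y_\delta$. Scale it so that $q_\delta\equiv1$. Proposition \ref{proppt} and \eqref{Ydef} give
\[
\Y_\gamma\leq\left(\frac{\Vol(M,\hat g)}{|\Sp^n|}\right)^{2\gamma/n}=\Y_\delta^{\gamma/\delta},
\]
with strict inequality if $\gamma<1$. For $\gamma=1$, choose $\gamma'\in(\delta,1)$. What we have proved gives $\Y_1\leq(\Y_{\gamma'})_+^{1/\gamma'}<\Y_\delta^{1/\delta}$.
\end{proof}

\section{$Y_{2\delta}(M,[\hat g])$ vs. $Y_{2\gamma}(M,[\hat g])$ for $\gamma>1$}\label{sec5}

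In this section $[\hat g]$ has nonnegative Yamabe type, and $1<\gamma<\min\{2,\frac n2\}$ unless stated otherwise.

\subsection{Differentiating in the order}
Let $\dot w$ and $\dot q$ be the derivatives of $w_\gamma$ and $q_\gamma$ in $\gamma$, with the representative and the point held fixed. The model functions $\dot V$, $\dot K$ and $B$ are formed first, and then evaluated at $t=V^{-1}(|\nabla w|)$.

\begin{proposition}\label{propkey}
If $j>0$, then
\begin{align}
\int_M(j^\gamma-q)&\geq0,\label{key1}\\
\int_M\dot q&\leq\int_Mq\log j-\kappa_n(\gamma)\int_M(j^\gamma-q).\label{key2}
\end{align}
Both inequalities are strict unless $(X,g_+)$ is isometric to $\Hy^{n+1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemgrad}, we may define the smooth vector fields
\[
Z_1=\frac1nu^2AV'\nabla\sigma,\qquad Z_2=u^2\Big(\nabla\dot w-\frac{\dot V}V\nabla w\Big)+BZ_1 .
\]

\emph{Step 1: the divergences.} Let $b=1$ or $b=B$. On $\{\nabla w\neq0\}$, equations \eqref{xi} and \eqref{boch} give
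\[
nu^{-2}\Div(bZ_1)=-bA|E|^2-(bA)'VV'|\xi|^2+b'AVV'\langle\xi,\nu\rangle .
\]
By Lemma \ref{lemmodel}, $(bAV)'\geq0$. Since $E$ is trace-free, it follows that
\[
-(bA)'VV'|\xi|^2\leq bAV'^2|\xi|^2=bA|E\nu|^2\leq\frac n{n+1}bA|E|^2 .
\]
Thus
\begin{equation}\label{divb}
u^{-2}\Div(bZ_1)\leq-\frac{bA}{n(n+1)}|E|^2+\frac1nb'AVV'\langle\xi,\nu\rangle .
\end{equation}
Differentiating \eqref{eqw} and \eqref{riccati} in $\gamma$, we get
\[
u^{-2}\Div(u^2\nabla\dot w)=1-V^2,\qquad \dot KV+\frac{\dot V}V(s-aV^2)=1-V^2 .
\]
As $(\dot V/V)'=\dot K$, formula \eqref{divf} now shows that
\[
u^{-2}\Div\Big(u^2\Big(\nabla\dot w-\frac{\dot V}V\nabla w\Big)\Big)=\dot KV\langle\xi,\nu\rangle .
\]
For $b=B$ this cancels the last term of \eqref{divb}, because $AV'B'=-n\dot K$. By continuity, on all of $X$,
\begin{equation}\label{divZ}
\Div Z_1\leq-\frac{u^2A}{n(n+1)}|E|^2,\qquad \Div Z_2\leq-\frac{u^2AB}{n(n+1)}|E|^2 .
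\end{equation}

\emph{Step 2: the fluxes.} Let $x=2e^{-t}$ and $\mathcal D=j^\gamma-q$. We write $O^*$ for any term that is $O(r^{2\gamma+\epsilon})$ for some $\epsilon>0$. By \eqref{expu},
\[
Nw=1-2\alpha jr^2+cqr^{2\gamma}+O^*,\qquad V=1-2\alpha x^2+cx^{2\gamma}+O(x^4).
\]
Also $V=|\nabla w|=Nw+O(r^6)$. It follows first that $x^2=jr^2(1+O(r^{2\gamma-2}))$, and then that
\begin{equation}\label{xr}
2\alpha(x^2-jr^2)=c\mathcal Dr^{2\gamma}+O^*.
\end{equation}
Using $V'=-x\partial_xV$, we obtain
\[
V'N\sigma=V'Nw-V\,N|\nabla w|=4\alpha(x^2-jr^2)-2\gamma c\mathcal Dr^{2\gamma}+O^*=2(1-\gamma)c\mathcal Dr^{2\gamma}+O^* .
\]
Since $A=4\alpha+O(r^{2\gamma-2})$ and $8\alpha(\gamma-1)=n$, this gives
\begin{equation}\label{flux1}
u^{-2}\langle Z_1,N\rangle=-c\mathcal Dr^{2\gamma}+O^* .
\end{equation}
Next, $V'\Phi^2=4\alpha x^{2+2a}(1+O(x^{2\gamma-2}))$. Together with \eqref{kappa}, this yields
\[
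B=\frac{\dot\alpha}\alpha-\frac{\dot c}c-\kappa_n(\gamma)-2\log r-\log j+O(r^\epsilon).
\]
Differentiating the expansions of $Nw$ and $V$ in $\gamma$ gives
\[
N\dot w=-2\dot\alpha jr^2+(\dot cq+c\dot q+2cq\log r)r^{2\gamma}+O^*,\qquad
\dot V=-2\dot\alpha x^2+(\dot c+2c\log x)x^{2\gamma}+O^* .
\]
By \eqref{xr} and the expansion of $B$,
\begin{align*}
N\dot w-\frac{\dot V}VNw&=cr^{2\gamma}\Big(\dot q-j^\gamma\log j+\mathcal D\Big(\frac{\dot\alpha}\alpha-\frac{\dot c}c-2\log r\Big)\Big)+O^*\\
&=cr^{2\gamma}\big(\dot q-q\log j+\mathcal D(B+\kappa_n(\gamma))\big)+O^* .
\end{align*}
Adding $B$ times \eqref{flux1}, we arrive at
\begin{equation}\label{flux2}
u^{-2}\langle Z_2,N\rangle=cr^{2\gamma}\big(\dot q-q\log j+\kappa_n(\gamma)\mathcal D\big)+O^* .
\end{equation}

On a level set of $r$, the product of $u^2$ and the area element is $r^{-2\gamma}(1+O(r^2))dv_{\hat g}$. Integrate \eqref{divZ} over the region enclosed by such a level set, and let $r\to0$. Since $c>0$, \eqref{flux1} and \eqref{flux2} give \eqref{key1} and \eqref{key2}. Equality in either forces $E=0$ on the dense set $\{t>0\}$, and then Proposition \ref{propboch} applies.
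\end{proof}

For the rest of this section assume that $X$ is not $\Hy^{n+1}$. If $\Y_1>0$, apply \eqref{key1} to a Yamabe minimizer with $j\equiv1$. If $\Y_1=0$, apply Lemma \ref{lemsign}(ii) to a representative with $j\equiv0$. In both cases \eqref{Ydef} recovers Theorem \ref{thm0}(ii):
\begin{equation}\label{zhou}
\Y_\gamma<\Y_1^\gamma\leq1 .
\end{equation}

\subsection{Minimizers of positive scalar curvature}
We use the following theorem of Case-Chang \cite[Theorem 1.2]{CC}. If $j\geq0$ and $q_\gamma\geq0$, then $P_{2\gamma}\geq0$; its kernel consists of the constants if $q_\gamma\equiv0$, and is trivial otherwise. In the next proof, the parametrix follows \cite{HY}, and Steps 2 and 3 follow \cite{Li}.

\begin{lemma}\label{lemmin}
Suppose that $\Y_1>0$ and $\Y_\gamma\geq0$. Then the infimum in \eqref{Ydef} is attained by a representative with $j>0$ and constant $q_\gamma$. If $\Y_\gamma>0$, then moreover
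\begin{equation}\label{sob}
\int_MfP_{2\gamma}f\geq Y_{2\gamma}(M,[\hat g])\,\|f\|^2_{L^{2n/(n-2\gamma)}}\quad\text{for all }f\in H^\gamma(M).
\end{equation}
\end{lemma}

\begin{proof}
Write $P=P_{2\gamma}$ and $\theta=\frac{n-2\gamma}{n-2}\in(0,1)$. In this proof derivatives refer to $\hat g$. The manifold $M$ is connected \cite{WY}, so the Green's function $G_p$ of $P_2$ with pole $p$ is positive. Let $h_p=C_{n,\gamma}G_p^\theta$, with the constant chosen so that $h_p$ has the same leading singularity as the Riesz kernel of $(-\Delta)^{-\gamma}$. Put $H\varphi=\int_Mh_p\,\varphi(p)\,dv(p)$.

\emph{Step 1: a positive parametrix.} In local coordinates, $h_p(p+z)$ differs from the Riesz kernel of $\hat g(p)$ by $O(|z|^{2\gamma+\epsilon-n})$ for some $\epsilon>0$. Each derivative in $z$ costs one power of $|z|$, and derivatives in $p$ cost nothing. This follows from the same property of $G_p$, which is the kernel of a classical pseudodifferential operator. Hence $H$ is pseudodifferential with principal symbol $|\xi|^{-2\gamma}$, and $\mathcal K=I-PH$ has negative order. So $\mathcal K$ is compact on $C(M)$, and its kernel is integrable and equals $-Ph_p$ off the diagonal.

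This kernel is nonnegative. Indeed, let $f_i=P_2^{-1}\chi_i>0$, where the $\chi_i\geq0$ are smooth approximations of the Dirac mass at $p$ with shrinking supports. The metric $f_i^{4/(n-2)}\hat g=(f_i^\theta)^{4/(n-2\gamma)}\hat g$ has nonnegative scalar curvature, which vanishes off the support of $\chi_i$. By Lemma \ref{lemsign}(ii), $Pf_i^\theta\leq0$ there. Since $f_i^\theta\to G_p^\theta$ in $L^1$, we get $Ph_p\leq0$ on $M\setminus\{p\}$.

\emph{Step 2: scalar curvature.} Let $0\leq\varphi\in C(M)$, $\varphi\not\equiv0$, and $f=H\varphi>0$. Because $\gamma>1$, we may differentiate twice under the integral. Using $P_2(h_p^{1/\theta})=0$ away from $p$, we find
\[
P_2(f^{1/\theta})=\frac{1-\theta}{\theta^2}f^{\frac1\theta-1}\int_M\big|\nabla\log h_p-\nabla\log f\big|^2h_p\,\varphi(p)\,dv(p).
\]
Suppose that this vanishes at a point $o$. Then there is a fixed vector $\mathbf v$ with $\nabla G_p(o)=G_p(o)\mathbf v$ for all $p$ in a nonempty open set. As functions of $p\neq o$, both sides are annihilated by $P_2$. By unique continuation they agree for all $p\neq o$, which contradicts the singularity at $o$. Thus $P_2(f^{1/\theta})>0$. So if $f$ is smooth, the metric $f^{4/(n-2\gamma)}\hat g$ has $j>0$.

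\emph{Step 3: the spectral radius.} Let $\beta$ be the spectral radius of $\mathcal K$ on $C(M)$. If $\beta\geq1$, the Krein-Rutman theorem gives a nonzero $\varphi\geq0$ with $\mathcal K\varphi=\beta\varphi$. It is smooth, since $\mathcal K$ has negative order. Then $f=H\varphi>0$ and $Pf=(1-\beta)\varphi$. As $\Y_\gamma\geq0$, we must have $\beta=1$ and $\Y_\gamma=0$, and $f$ gives the required representative.

Suppose now that $\beta<1$. Then $P$ is invertible, and $P^{-1}=H\sum_{i\geq0}\mathcal K^i$ has a positive kernel. By Step 2, the function $P^{-1}1$ defines a representative with $j>0$ and $q_\gamma>0$. Hence $P>0$ by the theorem of Case-Chang.

\emph{Step 4: minimization.} Let $2^*=\frac{2n}{n-2\gamma}$, and let $S>0$ be the infimum of $\int fPf$ over all $f\in H^\gamma(M)$ with $\|f\|_{2^*}=1$. By \eqref{zhou}, $S\leq Y_{2\gamma}(M,[\hat g])<Y_{2\gamma}(\Sp^n,[g_{\Sp}])$. The sharp Euclidean inequality, a partition of unity and G\aa rding's inequality give, for each $\epsilon>0$,
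\[
\big(Y_{2\gamma}(\Sp^n,[g_{\Sp}])-\epsilon\big)\|f\|_{2^*}^2\leq\int_MfPf+C_\epsilon\|f\|_2^2 .
\]
The usual argument with the Brezis-Lieb lemma then shows that $S$ is attained by some $f$, and $Pf=S|f|^{2^*-2}f$. The function $\tilde f=SP^{-1}|f|^{2^*-1}$ has a positive lower bound, and $\tilde f\geq|f|$. Moreover
\[
S\|\tilde f\|_{2^*}^2\leq\int_M\tilde fP\tilde f=S\int_M|f|^{2^*-1}\tilde f\leq S\|\tilde f\|_{2^*} .
\]
So $\|\tilde f\|_{2^*}\leq1$, and $\tilde f=|f|$ is a positive minimizer. Splitting $\tilde f^{2^*-2}\in L^{n/2\gamma}$ into a small and a bounded part gives $\tilde f\in L^k$ for all finite $k$, and elliptic regularity then gives $\tilde f\in C^\infty(M)$. Hence $S=Y_{2\gamma}(M,[\hat g])$, which proves \eqref{sob}. Step 2 applies to $\tilde f$, so the minimizing metric has $j>0$.
\end{proof}

\begin{lemma}\label{lemlsc}
If $\Y_1>0$ and $\Y_\gamma>0$, then $\liminf_{\delta\uparrow\gamma}\Y_\delta\geq\Y_\gamma$.
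\end{lemma}

\begin{proof}
Let $P=P_{2\gamma}>0$. Its imaginary powers are unitary on $L^2$. Stein interpolation for the family $P^{-z/2}$, $0\leq\operatorname{Re}z\leq1$, together with \eqref{sob}, gives
\[
\int_MfP^{\delta/\gamma}f\geq Y_{2\gamma}(M,[\hat g])^{\delta/\gamma}\|f\|^2_{L^{2n/(n-2\delta)}},\qquad 0<\delta<\gamma .
\]
By \cite{Se}, $P^{\delta/\gamma}$ is an analytic family of classical pseudodifferential operators with the same principal symbol as $P_{2\delta}$. The difference $P_{2\delta}-P^{\delta/\gamma}$ has order $2\delta-1$ and vanishes at $\delta=\gamma$. So its norm from $H^{\gamma-1/4}$ to $H^{1/4-\gamma}$ tends to $0$ as $\delta\uparrow\gamma$. Therefore $P_{2\delta}\geq(1-o(1))P^{\delta/\gamma}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Again we may assume that $X$ is not $\Hy^{n+1}$, and we must prove strict inequality. For $\delta\leq1$ this follows from Theorem \ref{thm1} and \eqref{zhou}. If $\Y_1=0$, then $\Y_\gamma<0$ for $\gamma>1$ by \eqref{zhou}, and nothing more is needed. So let $\Y_1>0$, and consider
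\[
\mathcal M(\gamma)=(\Y_\gamma)_+^{1/\gamma}\quad\text{on}\quad \mathcal I=(1,\gamma_n]\cap(1,\tfrac n2).
\]
Fix $\delta\in\mathcal I$. There are three cases.

If $\Y_\delta>0$, take the minimizer of Lemma \ref{lemmin}, scaled so that $q_\delta\equiv1$. Proposition \ref{propkey} and Lemma \ref{lemkappa} give
\[
\int_M\dot q_\delta<\int_M\Big(\log j-\frac{j^\delta-1}\delta\Big)\leq0 .
\]
By \eqref{Ydef}, $\mathcal M(\gamma)<\mathcal M(\delta)$ for $\gamma$ slightly larger than $\delta$.

If $\Y_\delta=0$, the minimizer has $q_\delta\equiv0$ and $j>0$. Now \eqref{key2} gives
\begin{equation}\label{cross}
\int_M\dot q_\delta\leq-\kappa_n(\delta)\int_Mj^\delta<0,
\end{equation}
so $\Y_\gamma<0$ for $\gamma$ slightly larger than $\delta$.

If $\Y_\delta<0$, then $\Y_\gamma<0$ for $\gamma$ near $\delta$, as one sees by testing with a fixed metric.

Thus $\mathcal M\leq\mathcal M(\delta)$ immediately to the right of each $\delta\in\mathcal I$. Also $\mathcal M$ is lower semicontinuous from the left, by Lemma \ref{lemlsc} where it is positive and trivially elsewhere. Hence the set of $\gamma\geq\delta$ such that $\mathcal M\leq\mathcal M(\delta)$ on $[\delta,\gamma]$ is open and closed in $\mathcal I\cap[\delta,\infty)$. So $\mathcal M$ is nonincreasing on $\mathcal I$. By the first case, $\mathcal M(\gamma)<\mathcal M(\delta)$ whenever $\gamma>\delta$ and $\Y_\delta>0$.

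It remains to exclude $\Y_\delta\leq0=\Y_\gamma$ with $\delta<\gamma$ in $\mathcal I$. Take a representative with $q_\gamma\equiv0$ and $j>0$, and let $\Lambda=(1-\Delta_{\hat g})^{1/2}$. The self-adjoint operators $\Lambda^{-\gamma'}P_{2\gamma'}\Lambda^{-\gamma'}$ on $L^2(M)$ are compact perturbations of the identity, and they depend analytically on $\gamma'$. At $\gamma'=\gamma$ the operator is nonnegative and its kernel consists of the constants, by the theorem of Case-Chang. The derivative of this simple eigenvalue is a positive multiple of $\int_M\dot q_\gamma$, which is negative by \eqref{cross}. Hence $P_{2\gamma'}>0$, and so $\Y_{\gamma'}>0$, for $\gamma'$ slightly smaller than $\gamma$. This contradicts $\mathcal M(\gamma')\leq\mathcal M(\delta)=0$.

The statement for $n=3$ follows because $\gamma_3>\frac32$.
\end{proof}

\section{Counterexamples Above the Threshold}\label{sec6}

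In this section a prime denotes $\partial_z$. We use a family of metrics of Page-Pope \cite{PP}; see also \cite{MS}. Let $n=2m+1\geq5$ and $k=m+2$. Write the round metric of the lens space $M=\Sp^n/\mathbb Z_k$ as $\eta^2+g_{FS}$, where $\mathbb Z_k$ acts along the Hopf fibres, $\eta$ is the standard contact form, and $g_{FS}$ is the Fubini-Study metric of $\mathbb{CP}^m$. Let $z_0>1$ solve $nz_0+z_0^{-1}=2k$. For $z\geq z_0$ put
\[
g_+=\frac{dz^2}F+F\eta^2+y\,g_{FS},\qquad y=z^2-1,\qquad F=y-\frac{\mu z}{y^m},\qquad \mu=\frac{(z_0^2-1)^{m+1}}{z_0}.
\]
The Ricci eigenvalues of $g_+$ are
\[
-\frac{F''}2-\frac{mzF'}y+\frac{2mF}{y^2}\qquad\text{and}\qquad\frac{2m+2-zF'}y-\frac{(1+(2m-1)z^2)F}{y^2},
\]
and both equal $-n$. Since $F(z_0)=0$ and $F'(z_0)=2k$, the circles close up smoothly at $z=z_0$. Thus $g_+$ is a Poincar\'e-Einstein metric on a disc bundle over $\mathbb{CP}^m$, and its conformal infinity is the round lens space. For $\mu=0$ the same formula gives the hyperbolic metric with $z=\cosh t$. As $m\to\infty$,
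\[
z_0=1+\frac1m+O(m^{-2}),\qquad \zeta_0:=\frac{z_0-1}{z_0+1}\sim\frac1{2m}.
\]
We set $\varepsilon=\zeta_0^{m+1}$, so that $\mu z_0=\varepsilon(1+z_0)^{2m+2}$.

\begin{proposition}\label{proplens}
Fix $\gamma\in(1,2]$. As $m\to\infty$,
\[
\Y_\gamma=k^{-2\gamma/n}\big(1+\varepsilon\sin\pi\gamma+o(\varepsilon)\big).
\]
\end{proposition}

\begin{proof}
Lifting functions to $\Sp^n$ and using \cite{Be}, we see that the constants minimize the Yamabe quotient of $P^{\Sp}_{2\gamma}$ on $M$, with normalized value $k^{-2\gamma/n}$. Since $P_4=P_4^{\Sp}$, this settles $\gamma=2$. For $1<\gamma<2$ it suffices to prove that
\begin{equation}\label{goal}
q_\gamma=1+\varepsilon\sin\pi\gamma+o(\varepsilon),\qquad P_{2\gamma}\geq q_\gamma P^{\Sp}_{2\gamma}\quad\text{for large }m .
\end{equation}
Here $q_\gamma$ is constant by symmetry. Below, constants $C$ and error terms are uniform in $\ell$ and $e$.

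\emph{Step 1: separation of variables.} The space $L^2(M)$ is spanned by spherical harmonics $f$ of degree $\ell$ and Hopf frequency $e\in k\mathbb Z$, with $|e|\leq\ell$. The degree $\ell=1$ does not occur. Write the solution with boundary value $f$ as $h(z)\phi(z)f$, where $\phi=\phi_\ell$ is given by \eqref{phil}. Subtracting the radial equations for $g_+$ and $g_{\Hy}$ gives
\[
(Rh')'=\mathcal Vh,\qquad R=y^mF\phi^2,\qquad \mathcal V=\mu\phi(z\phi')'+\frac{e^2\mu z}{yF}\phi^2,\qquad h(\infty)=1 .
\]
We have $h>0$ on $(z_0,\infty)$, because a zero would produce a Dirichlet eigenfunction on a bounded domain with eigenvalue $as<\lambda_1(-\Delta_+)$.

Let $d_\gamma S$ and $d_\gamma S^0$ be the eigenvalues of $P_{2\gamma}$ and $P^{\Sp}_{2\gamma}$ on $f$. As functions of $z$, the two geodesic defining functions agree up to a factor $1+O(z^{-n})$. Hence $h=1+(S-S^0)z^{-2\gamma}+o(z^{-2\gamma})$, and
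\[
\mathcal E:=\lim_{z\to\infty}Rh'=-2\gamma(S-S^0).
\]
Write $\omega=\omega_\ell$. By \eqref{omega1} and the reflection formula,
\begin{equation}\label{ratio}
\frac S{S^0}=1+\sin(\pi\gamma)\frac{\Gamma(\ell+s)\Gamma(\ell+a)}{\Gamma(\ell+m+1)^2}\frac{\mathcal E}{\omega(1)^2}=1+(1+o(1))\frac{\sin\pi\gamma}{\ell+m}\frac{\mathcal E}{\omega(1)^2}.
\end{equation}
The integral in \eqref{phil} shows that
\begin{equation}\label{omb}
0\leq\omega'\leq\frac{3\omega}{2(1+z)},\qquad |\omega''|\leq\frac\omega{(1+z)^2}.
\end{equation}
Put $\tau=m\log(\zeta/\zeta_0)$, so that $d\tau=2m\,dz/y$. Since $y/z$ and $y/\zeta$ are increasing,
\begin{equation}\label{Fb}
F\geq y(1-e^{-\tau}).
\end{equation}

\emph{Step 2: $\ell=0$.} By \eqref{phil} and \eqref{omb}, uniformly in $z$,
\[
\mathcal V=(1+O(m^{-1}))\,\mu m^2z(1+z)^{-2m-2}\omega^2>0 .
\]
Let $I(z)=\int_{z_0}^z\mathcal V$. Using \eqref{omb} again, we get
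\[
I(\infty)=(1+o(1))\,m\varepsilon\,\omega(1)^2,\qquad I(z)\leq Cm^2\varepsilon\,\omega(1)^2\min\{z-z_0,m^{-1}\}\leq C\varepsilon\,\omega(1)^2\tau .
\]
Now $Rh'=\int_{z_0}^z\mathcal Vh$, so $h$ increases to $1$. By \eqref{Fb}, $R\geq y\,\zeta_0^m(e^\tau-1)\omega(1)^2$. Therefore
\[
1-h(z_0)\leq\int_{z_0}^\infty\frac IR\,dz\leq\frac{C\zeta_0}m\int_0^\infty\frac{\tau\,d\tau}{e^\tau-1}=o(1).
\]
It follows that $\mathcal E=\int\mathcal Vh=(1+o(1))m\varepsilon\,\omega(1)^2$. With \eqref{ratio}, this proves the first part of \eqref{goal}.

\emph{Step 3: $\ell\geq2$.} Let $\chi=\min\{(\tau-1)_+,1\}$. Integrating the identity
\[
R\chi'^2+\mathcal V\chi^2=\Big(\frac{R\chi^2h'}h\Big)'+R\Big(\chi'-\frac{\chi h'}h\Big)^2
\]
gives $\mathcal E\leq\int(R\chi'^2+\mathcal V\chi^2)$. We integrate the first term of $\mathcal V$ by parts and use $R=(y^{m+1}-\mu z)\phi^2$. The result is
\[
\mathcal E\leq\int y^{m+1}\phi^2\chi'^2\,dz-\mu\int z\big((\phi\chi)'\big)^2dz+\ell^2\mu\int\frac z{yF}\phi^2\chi^2\,dz .
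\]
The first term equals $2m\int_1^2\zeta^{m+\ell}\omega^2\,d\tau$, which is at most $Cm\zeta_0^{m+2}\omega(1)^2\leq C\varepsilon\,\omega(1)^2$. The second is nonpositive. In the third, $F\geq y/2$ on the support of $\chi$ by \eqref{Fb}, and $\omega^2\leq\omega(1)^2(\frac{1+z}2)^3$ by \eqref{omb}. Changing the variable to $\zeta$, we bound this term by
\[
C\,4^{-m}\mu\,\omega(1)^2\,\ell^2\int_0^1\zeta^{\ell-2}(1-\zeta)^{2m-2}d\zeta\leq C\varepsilon\,\omega(1)^2 .
\]
Here we used $4^{-m}\mu\leq C\varepsilon$, and that the integral is at most $1/(\ell(\ell-1))$.

Since $\sin\pi\gamma<0$, \eqref{ratio} now gives $S/S^0\geq1-C\varepsilon/m$ for all $\ell\geq2$. For large $m$ this is greater than $q_\gamma$, which completes the proof of \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(i) By Proposition \ref{proplens}, for large $m$ both $\Y_\delta$ and $\Y_\gamma$ are positive, and
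\[
\Y_\gamma^{1/\gamma}-\Y_\delta^{1/\delta}=k^{-2/n}\varepsilon\Big(\frac{\sin\pi\gamma}\gamma-\frac{\sin\pi\delta}\delta+o(1)\Big).
\]
The function $\sin(\pi\gamma)/\gamma$ is strictly increasing on $[\gamma_\infty,2]$. So this difference is positive for large $m$.

(ii) We use the AdS-Schwarzschild metrics (cf. \cite{HP})
\[
g_+=\frac{dz^2}F+F\,d\vartheta^2+z^2g_\epsilon,\qquad F=z^2+\epsilon-(1+\epsilon)z^{2-n},\qquad z\geq1,
\]
where $\vartheta$ has period $4\pi/F'(1)$. For $\epsilon>0$, $g_\epsilon$ is the metric of constant curvature $\epsilon$ on $\Sp^{n-1}$, and $g_0$ is a flat metric on an $(n-1)$-torus. Take $\hat g=d\vartheta^2+g_\epsilon$.

The function $u_\delta$ depends only on $z$ and solves $(z^{n-1}Fu')'+a_\delta s_\delta z^{n-1}u=0$. This equation has regular singular points at $1$ and $\infty$, with exponents independent of $\epsilon$. Its coefficients and the geodesic defining function depend analytically on $\epsilon$. So the constant $q_\delta$ is continuous in $\epsilon\geq0$. It is negative at $\epsilon=0$ by Lemma \ref{lemsign}(ii). Hence $\Y_\delta<0$ for small $\epsilon>0$.

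For $\epsilon>0$ the metric $\hat g$ has positive scalar curvature. After we rescale the sphere factor to radius $1$, the eigenvalues of its Paneitz operator have the form
\[
\Big(\xi^2+\big(\ell+\tfrac n2\big)^2\Big)\Big(\xi^2+\big(\ell+\tfrac{n-4}2\big)^2\Big),\qquad \xi\in\mathbb R,\quad \ell=0,1,2,\dots
\]
These are positive for $n\geq5$. Therefore $P_4>0$ and $\Y_2>0$.
\end{proof}

\end{document}
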